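# Onset of Language in Random Grammars with a Fixed Alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A language writes a large stock of hidden categories in a small alphabet. We study the probabilistic Random Language Model when the alphabet is fixed and both the number of hidden symbols and the sentence length diverge. For sufficiently informative emissions, we prove that a sharp transition separates incompressible text from text with positive redundancy. It lies strictly inside the frozen phase of the grammar. For large alphabets, its position and the redundancy are found in closed form. When the parse tree is given, the transition occurs exactly where the mean information in a sentence equals the entropy of one rule choice, and its critical exponent is 2.

---

Written text can be compressed, and noise cannot. Since Shannon [1], the gap between the entropy per letter and its maximum, called the redundancy, has served as a measure of structure in language. When text comes from a grammar, this structure must pass through a narrow channel: the grammar may distinguish very many categories, while the alphabet has a few dozen letters. How strongly must a grammar prefer some rules over others before its output becomes compressible?

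DeGiuli's Random Language Model (RLM) [2] is a natural setting for this question. It is an ensemble of context-free grammars with $N$ hidden symbols, $T$ letters, and lognormal weights whose spread is set by a deep temperature $\tilde\epsilon_d$. Simulations at $T=27$ and a scaling argument indicated a transition from noise to language near $\tilde\epsilon_d=1/\log^2N$, and a replica-symmetric theory followed [3]. Nakaishi and Hukushima [4] argued that there is only a crossover at finite $N$, and saw no sign of a singularity at fixed temperature as $N$ grows.

The closest work is that of Giorlandino, De Giuli and Goldt [5] and De Giuli [6]. Using the Random Energy Model (REM) [7], they identified the scaling variable $x=\tilde\epsilon_d\log N$ and a freezing transition at $x=1/8$, which they associate with the onset of structured text. They describe the frozen phase by a semi-annealed approximation. Ref. [5] gives each hidden symbol its own letter, and the phase diagram of Ref. [6] has $T\to\infty$ together with $N$.

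Here we keep the alphabet fixed, as in Ref. [2], and treat the observed text without approximation. We find that its entropy per letter has no singularity at $x=1/8$. It remains maximal down to a lower temperature, where a different transition takes place. Proofs are completed in the Supplementary Information (SI).

**Generative grammars:** A derivation begins with a hidden symbol $S$. With probability $p>1/2$, a hidden symbol $a$ emits a letter $o$, drawn from $O_{ao}$. Otherwise it branches into a pair $bc$, drawn from $M_{abc}$. The result is a binary tree shape $t$ with $\ell$ leaves, and a sentence $w$. With $\eta=2p-1$, the mean number of nodes is $1/\eta$ and the mean length is $\langle\ell\rangle=p/\eta$.

For a given grammar, define
$$K=\langle\ell\rangle\log T-H(w|\ell),\qquad K^\sharp=\langle\ell\rangle\log T-H(w|t),\tag{1}$$
where $H$ is Shannon entropy. Thus $K$ is the Kullback–Leibler divergence of a sentence from uniform noise of the same length. The mark $\sharp$ refers to *parsed* text, whose reader sees the tree shape but not the hidden symbols.

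The redundancies are $r=K/\langle\ell\rangle$ and $r^\sharp=K^\sharp/\langle\ell\rangle$. Since $H(\ell)$ is bounded, $\log T-r$ is the entropy per letter of a long text, including correlations of all orders, up to $O(\eta)$. Since $H(t)\le\eta^{-1}\log2$,
$$0\le r\le r^\sharp\le r+\log4.\tag{2}$$

**Random Language Model:** We use model P [2,4,6]. The log-weights of branching and emission rules are independent centered Gaussians with variances $1/(2\tilde\epsilon_d)$ and $1/(2\tilde\epsilon_s)$, and each row of $M$ and $O$ is then normalized. Write $\mathbb E$ for the grammar average and $\psi$ for the digamma function, and set
$$\alpha=\sqrt{8x},\qquad h=\psi(1)-\psi(1-\alpha),\qquad J=\mathbb E\sum_oO_{ao}\log(TO_{ao}).$$
For $\alpha<1$, $h$ is the mean entropy of one branching choice in the limiting grammar. $J$ is the information in one emission. Throughout, $T\ge2$ and $0<\tilde\epsilon_s<\infty$.

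*Result 1 (the transition).* Fix $T$ and $\tilde\epsilon_s$. Along any sequence with $N\to\infty$, $p\downarrow1/2$ and $\tilde\epsilon_d\log N\to x\in[0,\infty]$,
$$\mathbb E|r-R(x)|\to0,\qquad \mathbb E|r^\sharp-R^\sharp(x)|\to0.$$
The limits are deterministic, continuous in $x$, and nonincreasing in $x$ and $\tilde\epsilon_s$. There are thresholds $x_*\le x^\sharp$ such that $R>0$ exactly for $x<x_*$, and $R^\sharp>0$ exactly for $x<x^\sharp$. They satisfy
$$0<x^\sharp\le\frac18\Big(\frac{T}{T+1}\Big)^2,\qquad x_*>0\ \text{ if }\ J>\log4.\tag{3}$$

No relation between $N$ and $p$ is required, so sentences may be long enough to reuse each rule many times. For the values $T=27$, $\tilde\epsilon_s=0.01$ of Ref. [2], we obtain $x_*>0$ and $1/32<x^\sharp<0.102$.

*Result 2 (the critical point).* Let $\overline K$ and $\overline K^\sharp$ be the limits of $\mathbb EK$ and $\mathbb EK^\sharp$ as $N\to\infty$ and then $p\downarrow1/2$. Although the mean length diverges, $\overline K$ is finite for $x\ge x_*$. It is infinite for $x<x_*$. For parsed text,
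$$\overline K^\sharp\ \begin{cases}<h,& x^\sharp<x<1/8,\\ =h,& x=x^\sharp,\\ =\infty,& x<x^\sharp.\end{cases}\tag{4}$$
Moreover, there are $c,C>0$, depending on $T$ and $\tilde\epsilon_s$, such that for small $\delta>0$
$$\frac{c\,\delta^2}{\log^4(1/\delta)}\le R^\sharp(x^\sharp-\delta)\le C\delta^2\log^2(1/\delta).\tag{5}$$

*Result 3 (large alphabets).* After the limit of Result 1, let $T\to\infty$ with $\tilde\epsilon_s\log T\to x_s\in[0,\infty)$, so that $J\sim\min(1,1/4x_s)\log T$. Then
$$x_*=\frac18-\frac{\sqrt3-1+o(1)}{4J},\tag{6}$$
and the same holds for $x^\sharp$. If $(1-\alpha)J\to\tau\in(0,\infty)$, both $R/J$ and $R^\sharp/J$ converge to
$$\frac1\tau\Big[\max_{-1\le v\le0}F(v)-F(0)\Big],\qquad F(v)=\frac{(1+v)(1+v-e^{\tau v})}{v},\tag{7}$$
where $F(0)=1-\tau$.

The value $1/8$ is therefore recovered only as $T\to\infty$, and logarithmically slowly. Equating the entropy of derivations with that of noise would give $h\approx J$, that is, $\tau=1$. The text becomes compressible earlier, at $\tau=\sqrt3-1$.

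**Theory:** In SI we show that a long sentence can be cut into short ones at a small cost in entropy per letter, and that most short derivations see a tree-like part of the grammar. The grammar can then be replaced by an *unfolded* one, in which every rule leads to two new symbols with independent rows.

For $0<\alpha<1$, the branching weights of a symbol converge to the Poisson–Dirichlet weights $m_j\propto z_j^{-1/\alpha}$, where $z_1<z_2<\dots$ is a unit Poisson process [8]. The weight $V$ of a rule drawn from them has law $\mathrm{Beta}(1-\alpha,\alpha)$ [9]. Hence
$$\kappa(s)\equiv\mathbb E\sum_jm_j^{1+s}=\frac{\Gamma(1-\alpha+s)}{\Gamma(1-\alpha)\Gamma(1+s)},\qquad\kappa'(0)=-h.$$

In this limiting grammar, consider the likelihood ratio $L_t=T^\ell\,\mathbb P(w|t)$ of a fixed sentence. For a single leaf it equals $TO_{ao}$. For a tree with subtrees $t_1,t_2$,
$$L_t=\sum_jm_jX_j,\tag{8}$$
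where the $X_j$ are independent of the weights and of each other, and each is a product of independent copies of $L_{t_1}$ and $L_{t_2}$. By induction, $\mathbb EL_t=1$ and the law of $L_t$ does not depend on $w$. Recursions of this form describe polymers on hierarchical lattices [10].

Single out one term of (8) in proportion to its size, through the probability measure $\hat{\mathbb E}[\,\cdot\,]=\mathbb E\sum_jm_jX_j[\,\cdot\,]_j$. Call that term $A=VX$, and let $B=L_t-A$. Under $\hat{\mathbb E}$, $V$ has the Beta law above and is independent of $X$. Also $\hat{\mathbb E}B=1-\kappa(1)=\alpha$. From $\mathbb EL_t^{1+s}=\hat{\mathbb E}(A+B)^s$ we get
$$\mathbb EL_t^{1+s}=\kappa(s)\,\mathbb EL_{t_1}^{1+s}\,\mathbb EL_{t_2}^{1+s}+s\,g_t(s),\qquad g_t(s)=\hat{\mathbb E}\int_A^{A+B}z^{s-1}dz.\tag{9}$$

The key fact is that $g_t$ is bounded independently of the tree. For $0<s\le1$ we have $g_t\le\hat{\mathbb E}B^s/s\le1/s$. For $\alpha-1<s<0$ we have $g_t\le\hat{\mathbb E}A^s/|s|\le\kappa(s)/|s|$. Finally, $|g_t(s)|\le g_t(s_1)+g_t(s_2)$ if $s_1\le\mathrm{Re}\,s\le s_2$. So the average $g$ of $g_t$ over independent critical ($p=1/2$) trees $t_1,t_2$ is analytic in the strip $\alpha-1<\mathrm{Re}\,s<1$.

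Let $\phi(s)$ be the average of $\mathbb EL_t^{1+s}$ over critical trees, and let $\chi(s)=\mathbb E(TO_{ao})^{1+s}$. For $\alpha-1<s\le0$, Jensen's inequality gives $\phi\le1$, and (9) gives $2\phi=\chi+\kappa\phi^2+sg$. With $u=\kappa\phi$ this reads
$$(1-u)^2=-sD(s),\qquad D(s)=\frac{\kappa\chi-1}{s}+\kappa g.\tag{10}$$
The function $D$ is analytic in the whole strip, even where $\phi$ is infinite. We show in SI that $D(0)=R^\sharp$. When $R^\sharp>0$, $u$ passes from one root of (10) to the other at a double zero $s_*<0$ of $D$. The transition occurs when this zero reaches the origin.

A rough picture, not used in the proofs, is that $\log L_t\approx[\log L_{t_1}+\log L_{t_2}-\log(1/V)]_+$. Information enters at the leaves, and each unknown rule absorbs some of it on the way to the root. This resembles parking and runoff on random trees [11–13] and the Derrida–Retaux model [14]. The change of root in a quadratic equation, and a jump of the mean flux to infinity as in (4), are known in parking and runoff, and we borrow that strategy. Isolating a remainder with better moments follows Goldie [15].

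**Learning human languages:** Ref. [2] pictures a learner who adds hidden symbols while lowering the temperatures. In that picture our results separate two events. At $x=1/8$ each symbol comes to rely on a few rules, but the output is still incompressible, even for a listener who knows the grammar. Redundancy appears only at $x_*$. The surface matters too: at any fixed $x>0$, a sufficiently high surface temperature gives $R^\sharp=0$ (see SI). These are statements about the model, and we have not tested them against data on learning.

**Conclusion:** At fixed alphabet, the RLM has a sharp transition from noise to language that is distinct from freezing. Eqs. (4) and (5) are proved for parsed text only. The exponent for plain text, and whether $x_*<x^\sharp$, remain open. We have not treated the unnormalized model W, nor the rate of convergence in $N$.

---

## Supplementary Information

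**Random energy model:** Take $n$ normalized weights proportional to $e^{\sigma\zeta_j}$, with independent standard Gaussians $\zeta_j$. Let $n\to\infty$ with $\sqrt{2\log n}/\sigma\to\alpha$. For a row of $M$, $n=N^2$ and $\alpha=\sqrt{8x}$. We use three facts, the first two of which are standard.

(i) For $0<\alpha<1$, the ranked weights converge in law to the Poisson–Dirichlet weights [8]. Their partial sums increase with $\sigma$. By comparison, the largest weight tends to $1$ if $\alpha=0$, and to $0$ if $\alpha\ge1$.

(ii) A level drawn from the weights has weight $n^{-(1-\alpha^{-2})_++o(1)}$ in probability [7,8].

(iii) For $\alpha<1$, the mean entropy of the weights is bounded.

To prove (iii), let $b\sim\sqrt{2\log n}$ solve $ne^{-b^2/2}=\sqrt{2\pi}\,b$. Choose $\beta<1<\lambda$ with $\beta\sigma\ge\lambda b$ for large $n$. The entropy is at most the Rényi entropy of order $\beta$, which is at most $(1-\beta)^{-1}$ times
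$$\log\sum_je^{\lambda b(\zeta_j-\zeta_{\max})}\le\lambda b\,(b-\zeta_{\max})_++\log\sum_j\min\big(1,e^{\lambda b(\zeta_j-b)}\big).$$
The last sum has mean at most $1+1/(\lambda-1)$. The first term has bounded mean, because the moments of $b(\zeta_{\max}-b)$ converge to those of the Gumbel law [16].

**Cutting long sentences:** Let $r_a(p)$ be the redundancy with start symbol $a$, and let $h_a$ be the entropy of row $a$ of $M$. As in Ref. [4], introduce the Markov matrix $\Pi_{ab}=\frac12\sum_c(M_{abc}+M_{acb})$. The symbol frequencies are $\pi=\eta\sum_{k\ge0}(1-\eta)^k\delta_S\Pi^k$. We write $\pi(f_\bullet)=\sum_a\pi_af_a$.

*Lemma 1.* Let $1/2<p<p'<1$ and $\eta'=2p'-1$. For any grammar,
$$-C\eta'\,[1+\pi(h_\bullet)]\le r_S(p)-\pi'\big(r_\bullet(p')\big)\le C\eta',\tag{S1}$$
where $C$ depends only on $T$. Here $\pi'$ is a mixture of $\pi$ and $\delta_S$ with coefficients depending only on $p,p'$, and the coefficient of $\delta_S$ vanishes as $p\downarrow1/2$. The same holds for $r^\sharp$.

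*Proof.* Mark the leaves independently with probability $\theta$, chosen so that the tree has no mark with probability $q=(1-p')/(1-p)$. Then $\theta\le1-q\le\eta'$. A tree conditioned to have no mark is a branching process with branching probability $(1-p)q=1-p'$. Call the marked leaves and their ancestors the *backbone*, and call the maximal unmarked subtrees *bushes*. Given the backbone, the bush shapes are independent, with parameter $p'$.

An address at depth $k$ is in the backbone with probability $(1-p)^k(1-q)$. It is the root of a bush with probability $(1-p)^kq(1-q)$ if $k\ge1$, and $q$ if $k=0$. Its symbol, averaged over the $2^k$ addresses, has law $\delta_S\Pi^k$. Therefore
$$\Big\langle\sum_{\rm backbone}f\Big\rangle=\frac{1-q}\eta\,\pi(f),\qquad\Big\langle\sum_{\rm bush\ roots}f\Big\rangle=q^2f_S+\frac{q(1-q)}\eta\,\pi(f).$$
Let $\pi'$ be the second measure, normalized. On average there are at most $\eta'/\eta$ backbone nodes and $2\eta'/\eta$ bushes, and the bushes contain $(1-\theta)\langle\ell\rangle$ letters.

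Let $Y$ record the backbone shape and the bush lengths, and let $Y'$ record the rules used on the backbone. Since $Y$ determines $\ell$,
$$0\le H(w|\ell)-H(w|Y,Y')\le H(Y)+H(Y'|Y).$$
Conditional independence of the bushes gives
$$H(w|Y,Y')=(1-\theta)\langle\ell\rangle\big[\log T-\pi'(r_\bullet(p'))\big].$$
By the chain rule, $H(Y'|Y)\le(\eta'/\eta)[\pi(h_\bullet)+\log T]$.

Each backbone node has four possible sets of backbone children. The length of a bush has entropy at most $2\langle\log\ell\rangle+\log\sum_kk^{-2}$. This is bounded, because the length is dominated by that of a critical tree, whose law decays as $\ell^{-3/2}$. Hence $H(Y)\le C\eta'/\eta$. Division by $\langle\ell\rangle\ge1/(2\eta)$ gives (S1).

For parsed text, let $Y$ be the whole tree with its marks. Then $H(w|t)=H(w|Y)$, and the same argument applies without the term $H(Y)$. ∎

**Unfolding the grammar:** Let $\bar r_N(p')$ and $\bar h_N$ be the means of $r_a(p')$ and $h_a$ in the unfolded grammar with $N^2$ rules per symbol. The exploration argument below is adapted from work on sparse Markov chains [17].

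*Lemma 2.* Fix $p'$. As $N\to\infty$ and $p\downarrow1/2$ in any manner,
$$\mathbb E\big|\pi(r_\bullet(p'))-\bar r_N(p')\big|\to0,\qquad\mathbb E\,\pi(h_\bullet)-\bar h_N\to0.$$
The same holds for $r^\sharp$.

*Proof.* Fix $\varepsilon>0$. We first construct a local estimator of $f_a=r_a(p')$. A sentence of length $\ell$ contributes between $0$ and $\ell\log T$ to $K$. We may therefore discard lengths above some $n$, with error at most $\varepsilon/2$.

From $a$, draw $n'$ independent labelings of the complete binary tree of depth $n$. For each $t$ with at most $n$ leaves, average the product of the emission probabilities at its leaves over these labelings. This estimates $\mathbb P(w|t,a)$ without bias and with variance at most $1/n'$. Substitution gives a bounded estimator $\hat f$. By uniform continuity of entropy, for $n'$ large its mean error is at most $\varepsilon$ in every grammar. For $f_a=h_a$, take $\hat f=h_a\le2\log N$.

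Now run a walker from a fixed symbol. In each *round*, compute $\hat f$ at the current symbol and then take $n+1$ steps of $\Pi$. A step draws a rule and tosses a fair coin to choose a child.

Reveal the grammar only as needed. A row of $M$ consists of ranked weights and an independent uniform assignment of pairs $bc$ to ranks. We reveal the ranked weights and the emission row when first needed, and a pair when its rank is first drawn. A *collision* occurs when a newly revealed child is a symbol already met.

Put $k_0=\lceil N^{1/5}\rceil$. In $k\le2k_0$ rounds, $O(k)$ children are revealed, and each collides with conditional probability $O(k/N)$. So there is at least one collision with probability $O(N^{-3/5})$, and at least two with probability $O(N^{-6/5})$.

Call a round *clean* if it starts at a symbol with unrevealed rows and has no collision. There are independent variables $\hat f_i^*$, each distributed as $\hat f$ in the unfolded grammar, that equal the actual estimates in clean rounds. To construct them, follow a round that starts at unrevealed rows until its first collision, and finish it with new symbols. For other rounds, sample independently. If there is no collision, all rounds are clean.

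Suppose there is exactly one collision. At the end of its round, the revealed graph $G_0$ is a directed tree with $O(k)$ vertices, plus one edge. It has at most two directed paths of a given length between given vertices, one that avoids the extra edge and one that uses it. To follow a given path of length $d$, the walker must match $d$ coin tosses. It therefore stays on edges of $G_0$ for $d=\lceil\log^2N\rceil$ steps with probability $O(k2^{-d})$. When it leaves, it enters a tree of new symbols whose rows have been revealed to depth at most $n$. After two more rounds, all rounds are clean.

Thus, outside an event of probability $O(N^{-6/5})$, only $O(\log^2N)$ rounds are unclean. For $k_0\le k\le2k_0$, Hoeffding's inequality shows that the average of the $\hat f^*_i$ is within $\varepsilon$ of its mean, except with probability smaller than any power of $N$. Condition on the grammar and sum the exceptional probabilities over all $N$ starting symbols. Since $N\cdot N^{-6/5}\log N\to0$,
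$$\mathbb E\max_a\Big|\frac1k\sum_{i<k}(\Pi^{(n+1)i}f)_a-\bar f_N\Big|\le3\varepsilon+o(1),\tag{S2}$$
where $\bar f_N$ is the unfolded mean. Splitting into blocks extends (S2) uniformly to all $k\ge k_0$.

For $k<k_0$, start from $S$ and allow $i_0\le n$ preliminary steps. There is no collision with probability $1-O(N^{-3/5})$. For $f=r_\bullet(p')$, the mean absolute deviation is then at most $2\varepsilon+O(k^{-1/2})+o(1)$. For $f=h_\bullet$, the mean is $\bar h_N+o(1)$.

Finally, $\pi$ is a deterministic mixture of the measures $k^{-1}\sum_{i<k}\delta_S\Pi^{i_0+(n+1)i}$, and the weight of any bounded range of $k$ vanishes as $\eta\to0$. Let $\varepsilon\to0$. ∎

**Existence of the limit:** The following applies to both plain and parsed text. In an unfolded grammar, the law of $\hat f$ depends on the branching weights only through the pattern of coincidences among finitely many draws. By (i), the law of this pattern converges.

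For $\alpha<1$ it follows that $\bar r_N(p')\to\bar r(p')$, the mean redundancy of the limiting grammar, which is continuous in $\alpha\in[0,1)$. Apply (S1) to that grammar and average. The descendants of a symbol are independent of the path leading to it, so $|\bar r(p)-\bar r(p')|\le C\eta'(1+h)$. Hence $R=\lim_{p\downarrow1/2}\bar r(p)$ exists, and
$$|R-\bar r(p')|\le C\eta'(1+h).\tag{S3}$$
The convergence is locally uniform in $\alpha$, so $R$ is continuous on $[0,1)$. Next apply (S1) to the finite grammar. Lemma 2, (iii) and (S3) give $\limsup\mathbb E|r-R|=O(\eta')$, and $\eta'$ is arbitrary.

For $\alpha\ge1$ the limiting pattern has no coincidences. For $\ell\ge2$, the products averaged in $\hat f$ are then independent with mean $T^{-\ell}$. Only one-letter sentences contribute, and $\bar r_N(p')\to\eta'J$. The upper bound in (S1) gives $\mathbb Er\to0$.

At fixed $p$, a single round of the exploration shows that $\mathbb EK$ converges to its value in the limiting grammar. This is an average over $\ell$ of nonnegative terms independent of $p$. The probability of each length converges to its critical value and is at most twice that value. Hence $\overline K$ equals the average over critical trees. It is infinite if $R>0$. If $R=0$, it is at most $C(1+h)$ by (S3) when $\alpha<1$, and equals $J/2$ when $\alpha\ge1$. This proves the first assertion of Result 2.

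**Monotonicity:** A random vector increases in *convex order* if the mean of every convex function of it increases.

*Lemma 3.* In the limiting grammar, $U_n=(\mathbb P(w|t))_{\ell\le n}$ increases in convex order when $\alpha$ or $\tilde\epsilon_s$ decreases.

*Proof.* Cooling raises the unnormalized weights to a power larger than one, so the new normalized row majorizes the old one. Symmetric convex functions increase under majorization. Since the emission row is exchangeable, this proves the case $n=1$.

For $n>1$, $U_n$ consists of an emission row and an independent vector $\sum_jm_jZ_j$. The $Z_j$ are independent copies of a bilinear function of two independent copies of $U_{n-1}$. Replacing these copies one at a time by colder ones increases the convex order. For convex $\Phi$, the function $m\mapsto\mathbb E\Phi(\sum_jm_jZ_j)$ is symmetric and convex, as in Ref. [18], so cooling the $m_j$ increases it too. The infinite sums are handled by truncation, since the $Z_j$ are bounded. ∎

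The contributions of each length to $K$ and $K^\sharp$ are convex in $U_n$. Hence $R$, $R^\sharp$ and $\overline K^\sharp$ are nonincreasing in both temperatures. The same argument shows that each $X_j$ in (8) increases in convex order on cooling.

**The two phases:** Let $0<\alpha<1$ and $I_t=\mathbb EL_t\log L_t$. Differentiating (9) at $s=0$ gives $I_t=I_{t_1}+I_{t_2}-h+g_t(0)$, while $I_t=J$ for a leaf. Averaging over trees at $p>1/2$,
$$\eta\,\mathbb EK^\sharp=pJ-(1-p)\big[h-\langle g_t(0)\rangle\big].$$
Since $g_t(0)$ is bounded, the limit $p\downarrow1/2$ gives
$$R^\sharp=J-h+g(0)=D(0).\tag{S4}$$

On $(\alpha-1,0]$, $u(s)$ is the $s$th moment of the product of $V$ and an independent size-biased copy of $L_t$, with $t$ critical. It is therefore convex, with $u(0)=1$, and by monotone convergence
$$u'(0^-)=\overline K^\sharp-h\in(-\infty,\infty].\tag{S5}$$
The product is below $1$ with positive probability, so $u''$ is bounded below by a positive constant for $s<0$. By (10), $D\ge0$ on $(\alpha-1,0]$.

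*Lemma 4.* (a) If $D(s)\le0$ for some $s\in(0,1]$, then $R^\sharp=0$. (b) If $R^\sharp>0$, there is $s_*\in(\alpha-1,0)$ with $u(s_*)=1$ and $D(s_*)=D'(s_*)=0$, and $u>1$ to the left of $s_*$.

*Proof.* (a) The hypothesis says that $\chi+sg\le1/\kappa$. Let $\phi_n$ be the contribution to $\phi(s)$ from trees of height less than $n$, so that $\phi_0=0$. Since $g_t\ge0$, (9) gives $2\phi_{n+1}\le1/\kappa+\kappa\phi_n^2$. By induction $\phi(s)\le1/\kappa$. Thus $\overline K^\sharp$ is finite and $R^\sharp=0$.

(b) Here $u'(0^-)=+\infty$, so $u<1$ just left of zero. Also $u\ge\kappa\chi/2\to\infty$ as $s\downarrow\alpha-1$. By convexity, $u$ crosses $1$ at a unique $s_*<0$. There $D$ vanishes, and so does $D'$ because $D\ge0$. ∎

At $s=1$ we have $D(1)=(1-\alpha)(\chi(1)+\alpha)-1$. Since $\chi(1)\le T$, Lemma 4 gives $R^\sharp=0$ for $\alpha\ge T/(T+1)$. Since $\chi(1)\to1$ as $\tilde\epsilon_s\to\infty$, it also gives $R^\sharp=0$ at any fixed $\alpha>0$ for large $\tilde\epsilon_s$.

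In the other direction, (S4) and (2) give $R^\sharp\ge J-h$ and $R\ge J-h-\log4$. As $J>0$ and $h\to0$ when $\alpha\to0$, this proves (3) and completes Result 1.

For $T=27$, use $\chi(s)\le T^s$ and $sg\le1$ at $s=1/3$. Then $D(1/3)\le0$ whenever $\kappa(1/3)\le1/4$. This holds at $\alpha=0.9$, where $\kappa(1/3)<0.243$, so $x^\sharp<0.102$.

For the lower bound, let $\sigma_s^2=1/(2\tilde\epsilon_s)=50$ and $O_{ao}\propto e^{\sigma_s\zeta_o}$. Gaussian integration by parts gives
$$\sigma_s\,\mathbb E\Big(1-\sum_oO_{ao}^2\Big)=\mathbb E\sum_o\zeta_oO_{ao}\le\sqrt{2\log T}.$$
Hence $\mathbb E(1-\max_oO_{ao})<0.3632$. By the inequalities of Fano and Jensen, the mean emission entropy is below $1.84$, so $J>1.45>\log4$. Since $h=\log4$ at $\alpha=1/2$, we obtain $x_*>0$ and $x^\sharp>1/32$.

**Critical behavior:** Let $\alpha^\sharp=\sqrt{8x^\sharp}$ and $\omega=(1-\alpha^\sharp)/4$. A subscript $c$ denotes the value at $\alpha^\sharp$. Unmarked quantities are taken at $\alpha=\alpha^\sharp-\delta$, with $\delta>0$ small. This $\delta$ is comparable to that in (5).

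*Lemma 5.* For complex $|s|\le\omega$, $\ |D(s)-D_c(s)|\le C\delta^{1-|s|/\omega}$.

*Proof.* The functions $\kappa$ and $(\kappa\chi-1)/s$ change by $O(\delta)$, so it suffices to consider $g$. Define $\tilde g$ by using the weights $m_j$ at $\alpha$, but the laws of the $X_j$ at $\alpha^\sharp$.

We first compare $\tilde g$ with $g_c$. Note that $g_t(s)$ is the mean of
$$\frac1s\Big[\Big(\sum_jm_jX_j\Big)^{1+s}-\sum_j(m_jX_j)^{1+s}\Big].\tag{S6}$$
At fixed Poisson points, $\alpha\,\partial_\alpha\log m_j=-\log m_j+\sum_im_i\log m_i$. With the $X_j$ fixed, the derivative of $g_t$ is therefore
$$\frac{1+s}\alpha\,\hat{\mathbb E}\Big[\Big(-\log V+\sum_im_i\log m_i\Big)\int_A^{A+B}z^{s-1}dz\Big].$$
The first factor is $-\log V$ minus its conditional mean, so its second moment is bounded. The integral has modulus at most $(B^\omega+A^{-\omega})/\omega$. Its second moment is bounded because $\hat{\mathbb E}B^{2\omega}\le1$ and $\hat{\mathbb E}A^{-2\omega}\le\kappa(-2\omega)$. By Cauchy–Schwarz, $|\tilde g-g_c|\le C\delta$.

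To pass from $\tilde g$ to $g$, replace the $X_j$ one at a time by their colder versions. The second derivative of (S6) in $X_j$ is
$$-(1-s^2)\,m_j^2\int_{m_jX_j}^{m_jX_j+B}z^{s-2}dz,$$
where $B$ is the sum of the other terms. A replacement changes the mean by the integral of this second derivative against the increase in $\mathbb E(X_j-\,\cdot\,)_+$. That increase is independent of $s$, and nonnegative by Lemma 3. Summing over $j$ and averaging,
$$\tilde g(s)-g(s)=(1-s^2)\int_0^\infty z^s\,\nu(dz)$$
for a positive measure $\nu$.

At $s=0$, (S4) gives $0\le D(0)-D_c(0)=O(\delta)-\int\nu(dz)$. So $\nu$ has mass $O(\delta)$. Its moments of order $\pm\omega$ are bounded, because $\tilde g$ is bounded and $g\ge0$ there. Hölder's inequality completes the proof. ∎

*Proof of (4).* By continuity, $D_c(0)=0$. For $\delta>0$, Lemma 4(a) forces $D>0$ on $(0,1]$. By Lemma 5, $D_c\ge0$ on $(0,\omega)$. As $D_c\ge0$ on the left as well, it vanishes to even order at zero. Then (10) gives $|1-u_c|=O(|s|^{3/2})$, and (S5) gives $\overline K^\sharp=h$ at $\alpha^\sharp$. For larger $\alpha$, $\overline K^\sharp$ is no larger while $h$ is strictly larger. For smaller $\alpha$, $R^\sharp>0$ and $\overline K^\sharp=\infty$. ∎

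*Proof of (5).* Since $u_c'(0^-)=0$ and $u_c''$ is bounded below, $u_c-1\ge cs^2$ for $s<0$. By (10), $D_c$ vanishes to order at most three. The order is even, so $D_c''(0)>0$.

By Lemma 5, $D''$ lies between two positive constants on a fixed interval $[-\omega',\omega']$ for small $\delta$. By dominated convergence, $u(-\omega')\to u_c(-\omega')>1$, so the double zero $s_*$ lies in this interval. Consequently
$$R^\sharp=D(0)\asymp s_*^2,\qquad D'(0)\asymp|s_*|,\tag{S7}$$
where $\asymp$ means that the ratio lies between positive constants.

Put $\Lambda=\log(1/\delta)$. Lemma 5 gives $|D-D_c|\le C\delta$ for $|s|\le2/\Lambda$. By Cauchy's estimates, for $|s|\le1/\Lambda$,
$$|D'-D_c'|\le C\delta\Lambda,\qquad|D''-D_c''|\le C\delta\Lambda^2.\tag{S8}$$
Since $D_c'(0)=0$, we get $|s_*|\le C\delta\Lambda$. This is the upper bound in (5).

For the lower bound, work at $s=-\rho$, where $\rho=\varepsilon\Lambda^{-4}$ and $\varepsilon$ is a small constant. For small $\delta$ we have $\rho>|s_*|$, so $u>1$. Lemma 3 and concavity of $L^{1-\rho}$ give $\phi\le\phi_c$. Also
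$$\partial_\alpha\log\kappa(-\rho)=\psi(1-\alpha)-\psi(1-\alpha-\rho)\ge\psi'(1)\,\rho.$$
Using $\phi_c\ge\chi/2$, we find $u_c-u\ge(\kappa_c-\kappa)\phi_c\ge c\,\delta\rho$. Since $u_c-1\asymp\rho^{3/2}$, (10) gives
$$D_c(-\rho)-D(-\rho)=\frac{(u_c-u)(u_c+u-2)}\rho\ge c\,\delta\rho^{3/2}.$$
By Taylor's theorem, (S8) and $D(0)\ge0$, the left side is at most $\rho D'(0)+C\delta\Lambda^2\rho^2$. Thus
$$D'(0)\ge(c\sqrt\varepsilon-C\varepsilon)\,\delta\Lambda^{-2}.$$
Choose $\varepsilon$ small and use (S7). ∎

**Large alphabets:** Put $y=1-\alpha$ and $s=yv$, and let $yJ\to\tau$. The limits below are locally uniform in $\mathrm{Re}\,v>-1$, so derivatives converge too.

Directly, $\kappa(yv)\to1/(1+v)$. For a letter drawn from an emission row, let $W=\log(TO_{ao})$, so that $\chi(s)$ is the mean of $e^{sW}$. By (ii), $W/\log T\to\min(1,1/4x_s)$ in probability. Moreover $W\le\log T$, and $e^{-W}$ has mean one. These bounds give uniform integrability, hence the stated form of $J$ and the limit $\chi(yv)\to e^{\tau v}$.

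In the integral defining $g$, replace the upper limit $A+B$ by $\max(A,1)$. For $|\mathrm{Re}\,s|\le1$, the error is at most $B$ if $A+B\ge1$, and at most $1/(A+B)$ otherwise. Both have $\hat{\mathbb E}$-mean at most one. Including the tree average in $\hat{\mathbb E}$, and substituting $z=e^{-\zeta/y}$,
$$y\,g(yv)=\int_0^\infty e^{-v\zeta}\,\hat{\mathbb P}\big(VX<e^{-\zeta/y}\big)\,d\zeta+O(y).$$
For the Beta law, the ratio of $\hat{\mathbb P}(V<z)$ to $\min(1,z^y)$ lies between $\sin(\pi y)/(\pi y)$ and $1$. The probability in the integrand is therefore $(1+o(1))\,\hat{\mathbb E}\min(1,e^{-\zeta}X^{-y})$, uniformly in $\zeta$.

Let $\gamma=\hat{\mathbb E}X^{-y}\in[0,1]$. Since $\hat{\mathbb E}(X^{-y}-1)_+\le y\,\hat{\mathbb E}X^{-1}=y$, this probability equals $(\gamma+o(1))e^{-\zeta}$. Pass to any subsequence on which $\gamma$ converges. Then $y\,g(yv)\to\gamma/(1+v)$, and
$$y\,D(yv)\to\frac{\gamma-F(v)}{(1+v)^2}.\tag{S9}$$
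As $D\ge0$ on the negative axis, $\gamma\ge F$ on $(-1,0]$. Writing $F(v)=(1+v)\big(1-\int_0^\tau e^{v\zeta}d\zeta\big)$ shows that $F$ is strictly concave there, with
$$F'(0)=1-\tau-\tau^2/2.$$
This changes sign at $\tau=\sqrt3-1$. Along a further subsequence, one of two cases holds.

If $R^\sharp=0$, then (S9) gives $\gamma=F(0)$. The maximum of $F$ on $[-1,0]$ is at zero, so $F'(0)\ge0$.

If $R^\sharp>0$, then $u(s_*)=1$ and $\phi(s)\ge\chi(s)/2\ge e^{Js}/2$ imply $\kappa(s_*)\le2e^{yJ}$. Since $\kappa$ is decreasing and $\kappa(yv)\to1/(1+v)$, the ratio $s_*/y$ stays away from $-1$. Any limit point $v_*\in(-1,0]$ satisfies $F(v_*)=\gamma$ and $F'(v_*)=0$. By concavity, $F'(0)\le0$.

In both cases $\gamma=\max_{[-1,0]}F$. Setting $v=0$ in (S9) proves (7) for $R^\sharp$, and (2) extends it to $R$.

For $\tau<\sqrt3-1$ the second case is impossible, so $R=R^\sharp=0$ for all large $T$. For $\tau>\sqrt3-1$ the limit (7) is positive. By monotonicity in $\alpha$, both thresholds satisfy $(1-\alpha)J\to\sqrt3-1$. With $x=\alpha^2/8$, this is (6). ∎
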